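\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{The Monodromy of the Fixed Curve of a Bicanonical Involution\\ on Surfaces with $p_g=0$ and $K^2=7$}
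\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a minimal complex surface of general type with $p_g=0$ and $K^2=7$ whose bicanonical map has degree $2$. If $S$ is not an Inoue surface, the bicanonical involution fixes an irreducible curve of genus $4$, which covers the orbifold base of a genus $3$ fibration. We determine the possible monodromy groups of the \'etale part of this cover. They are the trivial group, $\ZZ_2$, the dihedral group of order $8$ and the symmetric group $\fS_4$. All four occur, and each defines a union of connected components of the moduli space. For each of the last two groups there is exactly one component, and it is an irreducible rational surface.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth minimal complex surface of general type with $p_g=0$ and $K_S^2\ge 7$. Mendes Lopes and Pardini \cite{MP1,MP2} prove that its bicanonical map $\varphi$ has degree at most $2$. When $\deg\varphi=2$, they prove that $K_S^2\le 8$ and that the bicanonical involution $\sigma$ is the hyperelliptic involution of a genus $3$ fibration $f\colon S\to\PP^1$. Pardini \cite{Pa} classifies these surfaces for $K_S^2=8$. For $K_S^2=7$ the fibration has five double fibers, and the Inoue surfaces \cite{In,MP1,BC} are examples.

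Assume $K_S^2=7$ and $\deg\varphi=2$, and let $R$ be the divisorial part of the fixed locus of $\sigma$. Chen and Shin \cite{CS} prove that $S$ is an Inoue surface if $R$ has two components, with genus and self-intersection $(3,0)$ and $(2,-1)$. Chen, Shin and Zhang \cite{CSZ} reduce the other possibilities for $R$ to two, and one of these is excluded in \cite{CCSZ}. In the remaining case $R$ is irreducible of genus $4$. These papers leave open whether this case occurs, and it is the subject of the present article.

The number of components of $R$ is the number of orbits of the monodromy of $f|_R\colon R\to\PP^1$. We study the next invariant of this monodromy. Let $t_1,\dots,t_5\in\PP^1$ be the points under the double fibers. Call a cover of $\PP^1$ \emph{orbifold \'etale} if it is branched only over these points, with ramification indices at most $2$. The degree $8$ map $f|_R$ factors through a largest orbifold \'etale cover:
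$$R\longrightarrow D\longrightarrow\PP^1 .$$
Let $\Mon(S)$ be the monodromy group of $D\to\PP^1$.

\begin{thm}\label{thm:main}
Let $S$ be a smooth minimal surface of general type with $p_g(S)=0$, $K_S^2=7$ and $\deg\varphi=2$. Then either $S$ is an Inoue surface, or $D\to\PP^1$ is of one of the following types.
$$\begin{array}{c|cccc}
\Mon(S)&1&\ZZ_2&\fD_4&\fS_4\\ \hline
\deg(D\to\PP^1)&1&2&4&4\\
g(D)&0&1&1&0
\end{array}$$
Moreover:
\begin{enumerate}[\upshape (a)]
\item All four types occur.
\item The surfaces of each type form a union of connected components of the moduli space of surfaces of general type.
\item For each of the types $\fD_4$ and $\fS_4$ there is exactly one such component. It is irreducible and rational of dimension $2$.
\end{enumerate}
\end{thm}

Thus surfaces with $\deg\varphi=2$ appear in at least five connected components. The components in (c) are parametrized explicitly in \eqref{eq:famD} and \eqref{eq:famS}. In our examples the reducible fiber of $f$ is not a double fiber, which answers the question in \cite[Remark~3.4~i)]{MP2}. The theorem falls short of a full classification. For the types $1$ and $\ZZ_2$ we show that every irreducible component has dimension at least $2$, but we determine neither the number of components nor their dimensions.

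Here is the plan of the proof. Section~\ref{sec:known} proves (b). Section~\ref{sec:ruled} replaces $S$ by a family of eight points on a line. If $D\to\PP^1$ has degree $4$, these are the isotropic directions in the faces of a moving tetrahedron. In Section~\ref{sec:four} we solve for its edges, which proves (c) and excludes the Klein group. In Section~\ref{sec:proof} we construct the type $1$ from a Belyi map, and the type $\ZZ_2$ from a genus $2$ curve which is a triple cover of an elliptic curve. The second construction uses two lemmas on orthogonal matrices, proved in Section~\ref{sec:lemmas}.

\paragraph{Notation and conventions}
We work over $\CC$, and $\equiv$ is linear equivalence. We write $\fV_4\subset\fD_4\subset\fS_4$ for the Klein group, a dihedral group of order $8$ and the symmetric group. The letter $S$ denotes a smooth minimal surface of general type with $p_g=0$ and $K^2=7$. The subset of the moduli space formed by those $S$ which have $\deg\varphi=2$ and are not Inoue surfaces is denoted by $\cN$.

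\section{Known results and deformations}\label{sec:known}

When $\deg\varphi=2$, let $W$ be the minimal resolution of $S/\sigma$ and $B\subset W$ the image of $R$.

\begin{thm}\label{thm:known}
An involution of $S$ has $11$ isolated fixed points if and only if $\varphi$ is composed with it. If $\deg\varphi=2$, the following statements hold.
\begin{enumerate}[\upshape (a)]
\item $K_S$ is ample.
\item Let $C_0,\dots,C_{10}\subset W$ be the $(-2)$-curves over the nodes, suitably numbered. Then $W$ has a rational fibration with fiber $F$ and a vertical $(-1)$-curve $G$ with $GC_0=1$ such that
\begin{equation}\label{eq:class}
B\equiv-4K_W+3F+2G+C_0 .
\end{equation}
After contracting $G$ and $C_0$, the singular fibers are $C_{2j-1}+2G_j+C_{2j}$ for $j=1,\dots,5$, where $G_j$ is a $(-1)$-curve. The contraction is inverse to blowing up a point outside $C_1\cup\dots\cup C_{10}$ and then a direction transversal to the reduced fiber.
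\item $S$ is an Inoue surface if and only if $R$ is reducible. Otherwise $g(R)=4$ and $R^2=-1$.
\item If $S\in\cN$, then $\sigma$ is the only involution of $S$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion and (a) are \cite[Proposition~2.1, Theorem~3.3]{MP2}. Part (b) is \cite[Proposition~3.4]{CSZ}. Part (c) combines \cite[Theorem~1.1, Proposition~2.3]{CS}, \cite[Theorem~1.2]{CSZ} and \cite[Theorem~1.1]{CCSZ}. Part (d) is \cite[Proposition~2.4]{CS}, which rests on \cite{Ch}.
\end{proof}

The fibration $f$ is the one induced by $|F|$. Let $T$ be the orbifold fundamental group of $\PP^1$ with the five points $t_i$ of order $2$. For $S\in\cN$, the cover $D$ corresponds to the image of $\pi_1(R)$ in $T$.

\begin{lem}\label{lem:degree}
For $S\in\cN$ the degree of $D\to\PP^1$ is $1$, $2$ or $4$. If it is $2$, then $g(D)=1$.
\end{lem}
\begin{proof}
The ramification divisor of $f|_R$ has degree $22$, and the double fibers force $20$ of this. So $D\ne R$.

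Suppose that $D$ is a rational double cover. By a small homotopy, which preserves the image of $\pi_1(R)$ in $T$, we make the two extra ramification points simple, with distinct images outside the $t_i$. The monodromy of $R\to D$ is then generated by two transpositions and by elements of $\fV_4$, with product $1$. The transpositions therefore agree in $\fS_4/\fV_4$. So the group preserves a partition into two pairs, and the transpositions preserve each pair. This gives a larger orbifold \'etale subcover, a contradiction.
\end{proof}

\begin{prop}\label{prop:open}
The set $\cN$ is open and closed in the moduli space. Its irreducible components have dimension at least $2$, and $\Mon$ is locally constant on it.
\end{prop}
\begin{proof}
Let $S\in\cN$ and let $S'$ be a small deformation of $S$. The map $\pi_1(S)\to T$ is onto with finitely generated kernel. On a compact K\"ahler manifold every such map is induced by a fibration over $\PP^1$ with exactly five multiple fibers, all double \cite[Theorem~4.14]{Ca}. Let $f'$ be this fibration on $S'$, and $g$ its genus. As in \cite{MP2}, $g$ is odd, and a $\ZZ_2^2$ base change and Arakelov's inequality give $28\ge8(g-1)$. Hence $g=3$.

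Suppose that $f'$ is not hyperelliptic, and let $\omega$ be its relative dualizing sheaf. We use the count of Horikawa and Reid \cite{Rd}. We have $\omega^2=23$ and $\deg f'_*\omega=3$. So $\mathrm{Sym}^2f'_*\omega\to f'_*\omega^{\otimes2}$ is an injection of rank $6$ bundles, with cokernel of length $26-12=14$. On a double fiber $2\Phi$, the subspace $H^0(\omega_\Phi)\subset H^0(\omega_{2\Phi})$ has dimension at least $2$, and the products of its elements vanish. Each double fiber thus contributes at least $3$ to the length, a contradiction.

So $S'$ has an involution. The group $\mathrm{Aut}(S')$ is the stabilizer of $S'$ for the action of $\mathrm{Aut}(S)$ on the Kuranishi space. By Theorem~\ref{thm:known}~(d), $\sigma$ fixes every point of this space. It deforms to an involution of $S'$ with $11$ isolated fixed points and an irreducible fixed curve. Hence $S'\in\cN$.

By the holomorphic Lefschetz formula, the alternating trace of $\sigma$ on $H^*(T_S)$ is
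$$-\tfrac{11}{2}+\tfrac12(2-2g(R)-R^2)=-8 .$$
Since $\chi(T_S)=4$, we get $h^1(T_S)^\sigma-h^2(T_S)^\sigma=2$. This gives the bound on the dimension.

The rational fibration of $W$ deforms with $(S,\sigma)$. The double fibers of $f$ move continuously and stay distinct, because their halves have distinct classes in $\Pic(S)=H^2(S,\ZZ)$. So the image of $\pi_1(R)$ in $T$ is locally constant.

Finally let $S_0$ be a limit of surfaces in $\cN$. The bicanonical maps are morphisms, so birationality is an open condition, and $\deg\varphi=2$ for $S_0$. Thus $K_{S_0}$ is ample, and the involution of a nearby member of $\cN$ is a deformation of an involution of $S_0$. The latter has $11$ isolated fixed points and an irreducible fixed curve. Hence $S_0\in\cN$.
\end{proof}

\section{The branch curve on a ruled surface}\label{sec:ruled}

Let $\Delta\to\PP^1$ be an orbifold \'etale Galois cover with group $\Gamma$, branched over all five $t_i$. \emph{Degrees on $\Delta$ and intersection numbers over $\Delta$ are always divided by $|\Gamma|$.} For instance $\deg K_\Delta=\frac12$.

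Let $S\in\cN$. Contract $G,C_0,\dots,C_{10}$ in $W$, pull back to $\Delta$ and normalize. The result is a $\PP^1$-bundle $P\to\Delta$ with an action of $\Gamma$. The preimage $\cB\subset P$ of $B$ has numerical class $-4K_{P/\Delta}+F$ by \eqref{eq:class}, and $\Gamma$ acts freely on it. Its singular points form one orbit of triple points, each with an infinitely near triple point transversal to the fiber. We need a converse.

\begin{prop}\label{prop:construct}
Let $P\to\Delta$ be a $\Gamma$-equivariant $\PP^1$-bundle. Let $\cB\subset P$ be a reduced invariant curve, finite of degree $8$ over $\Delta$. Assume:
\begin{enumerate}[\upshape (i)]
\item $\Gamma$ acts freely on $\cB$;
\item the discriminant of $\cB\to\Delta$ has degree $14$;
\item at some point not over the $t_i$, $\cB$ consists of three local sections with pairwise contact of order $2$;
\item the monodromy of $\cB/\Gamma\to\PP^1$ is transitive and preserves at most one partition into two sets of four points.
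\end{enumerate}
Then $(P,\cB)$ comes from a surface $S\in\cN$.
\end{prop}
\begin{proof}
By (i), $P/\Gamma$ has ten nodes, and its minimal resolution has five singular fibers $C_{2j-1}+2G_j+C_{2j}$. A curve of class $-4K_{P/\Delta}+dF$ has discriminant of degree $14d$, so $d=1$. Blowing up twice at the point (iii), we get a rational surface $W$ with $K_W^2=-4$ and an irreducible curve $B$ satisfying \eqref{eq:class}. The point (iii) contributes $12$ to the discriminant. So $B$ is smooth or has a single node.

Since $C_{2j-1}+C_{2j}\equiv F-2G_j$, we can write $B+\sum_{j=0}^{10} C_j\equiv 2L$. Take the corresponding double cover, resolve its node if there is one, and contract the $(-1)$-curves over the $C_j$. Call the result $S$. Then $2K_S$ is induced by $N=2K_W+B$. We have $2N\equiv B+3F+2G+C_0$, and $N$ has degrees $14,4,1,0$ on $B,F,G,C_0$. So $K_S$ is nef. From $B^2=-2$ and $K_WB=8$ we get
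$$K_S^2=\tfrac12N^2=7,\qquad \chi(\cO_S)=2+\tfrac12L(L+K_W)=1 .$$

If $q(S)>0$, the Jacobian of the generic fiber of $S\to\PP^1$ contains a nonzero constant abelian variety, hence three rational points of order $2$. These are invariant partitions of the eight branch points into two even sets, contrary to (iv). So $p_g(S)=q(S)=0$. The covering involution has $11$ isolated fixed points. By Theorem~\ref{thm:known}, $\deg\varphi=2$ and $K_S$ is ample. Thus $B$ has no node, and $S\in\cN$.
\end{proof}

\begin{rem}\label{rem:glue}
It is enough to give the generic fiber of $(P,\cB)$, provided that near each point of $\Delta$ there is a fiber coordinate in which no four of the eight points come together. Such a local model is unique. So the local models glue, and the action of $\Gamma$ extends.
\end{rem}

\section{Covers of degree four}\label{sec:four}

\subsection{The tetrahedron}

Let $S\in\cN$ and assume that $D\to\PP^1$ has degree $4$. Choose $\Delta$ dominating $D$, so that $D=(\Delta\times\{1,2,3,4\})/\Gamma$. For $w\in D$, let $w_i$ be the pullback of the divisor $w$ to $\Delta\times\{i\}=\Delta$. We write $\{i,j,k,l\}=\{1,2,3,4\}$.

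Let $\cE$ be the direct image of $\cO_P(-K_{P/\Delta})$. It is the bundle of binary quadratic forms on the fibers. It has trivial determinant and carries the discriminant form $\langle\ ,\ \rangle$. The curve $\cB$ is the union of four conjugate bisections $\cB_i$, defined by sections $q_i$ of $\cE\otimes N_i$ with $\deg N_i=\frac14$. Put
$$\Res(q,q')=\langle q,q\rangle\langle q',q'\rangle-\langle q,q'\rangle^2,\qquad d_i=\det(q_j,q_k,q_l),$$
with signs chosen so that $\sum d_iq_i=0$.

\begin{lem}\label{lem:xy}
The cover $D\to\PP^1$ is branched over all five $t_i$. There are points $x,y\in D$ with
$$\dv\Res(q_i,q_j)=2(x_k+x_l),\qquad \dv d_i=2x_i+y_i .$$
If $x$ lies over some $t_i$, it is a ramification point. The point $y$ is not a ramification point, and either $y=x$ or they lie in different fibers.
\end{lem}
\begin{proof}
Let $m_i$ be the multiplicity of $\cB_i$ at a triple point. It is also the multiplicity at the infinitely near point. Since $\cB_i\cB_j=1$, we have $\sum_{i<j}2m_im_j=6$ and $\sum m_i=3$. So three of the $m_i$ equal $1$. If the point lies over $\delta\in\Delta$ and $m_4=0$, let $x$ be the image of $(\delta,4)$. The forms $q_1,q_2,q_3$ have a common root to first order, so $d_4$ vanishes at least twice at $\delta$.

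Suppose that the $d_i$ vanish identically. Then the $q_i$ span a pencil, and the eight branch points on the generic fiber of $W$ are four fibers of a map of degree $2$. The double cover $S$ is pulled back under this map. So $S$ has a second involution, contrary to Theorem~\ref{thm:known}~(d). Hence the divisors of the $d_i$ have total degree $3$.

Suppose that an involution $J\in\Gamma$ fixes $(\delta,4)$. Then $\cB_1,\cB_2,\cB_3$ pass through two triple points over $\delta$, and $q_1,q_2,q_3$ are proportional to first order. So $d_1,\dots,d_4$ have orders at least $2,2,2,4$ at $\delta$. The orbit of $\delta$ then contributes $5>3$ to the degree. Thus the orbit of $(\delta,4)$ is free. This proves the assertions on $x$ and on the resultants. The divisors $\dv d_i-2x_i$ are effective of total degree $1$.

Now let an involution $J$ fix any point $\delta$. If $J$ fixes the index $i$, it exchanges the roots of $q_i$, so $q_i$ lies in the $(-1)$-eigenplane of $J$ on $\cE_\delta$. If $J$ fixed all indices, all $d_i$ would vanish at $\delta$, contributing $2>1$. So $D$ is branched over each $t_i$. If $J$ acts as $(12)$, choose local generators with $Jq_1=q_2$, $Jq_3=-q_3$ and $Jq_4=-q_4$. Then $d_3,d_4$ are invariant and have even order. It follows that the divisors $\dv d_i-2x_i$ come from a point $y\in D$.

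Let $\delta$ lie over the image of $y$. There are three cases.
\begin{itemize}
\item There is no triple point over $\delta$. If $y$ were ramified, exactly two $d_i$ would vanish, say $d_3,d_4$. Then $q_1,q_2$ would be proportional, although $\Res(q_1,q_2)\ne0$.
\item There is one triple point, on $\cB_1,\cB_2,\cB_3$. Then $q_1,q_2,q_3$ are pairwise independent, and their common root is not a root of $q_4$. So $d_1d_2d_3\neq0$ at $\delta$, and $y=x$.
\item There are two triple points, on $\cB_1,\cB_2,\cB_3$ and on $\cB_1,\cB_2,\cB_4$. Evaluating at these points gives $d_1d_2\ne0$, so $y=x$. Then $q_1,q_2$ are proportional modulo the cube of a local parameter. This is impossible, as $\Res(q_1,q_2)$ has order $4$.\qedhere
\end{itemize}
\end{proof}

The vectors $X_i=d_iq_i$ have sum zero. Their cross products are therefore the edges of a tetrahedron of nonzero volume, and the edge common to the faces $i,j$ has squared length $\Res(X_i,X_j)$. Let $\ell$ be a linear form on $\PP^1$ vanishing under $x$, and put
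$$c_{ij}=\Res(X_i,X_j)/\ell^2 .$$
These are sections of the pullback of $\cO_{\PP^1}(2)$, permuted by $\Gamma$, and
\begin{equation}\label{eq:div}
\dv c_{ij}=2(x_i+x_j+y_i+y_j).
\end{equation}
Choose a coordinate $t$ with $y$ over $\infty$. We regard the $c_{ij}$ as functions and take $\ell=t$ if $x\neq y$, and $\ell=1$ if $x=y$. The sum $X_1+X_2+X_3$ vanishes on $2x_4+y_4$. So, after multiplying all $c_{ij}$ by one constant,
\begin{equation}\label{eq:infty}
c_{12},\ c_{13},\ c_{23}=t^2+O(t)\quad\text{at the points of }y_4 .
\end{equation}

\emph{The data $(D\to\PP^1,x,y,c)$ determine $S$.} Indeed, $\cE$ is spanned by the $X_i/d_i$, and the edge lengths give the Gram matrix of the $X_i$ up to a factor. This recovers the conic bundle $P$, the curve $\cB$ and the action of $\Gamma$. Hence it recovers $W$ and the branch divisor, and $\Pic(W)$ has no torsion.

Put
\begin{gather*}
A_1=c_{23}+c_{14},\quad A_2=c_{13}+c_{24},\quad A_3=c_{12}+c_{34},\\
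E_1=c_{23}-c_{14},\quad E_2=c_{13}-c_{24},\quad E_3=c_{12}-c_{34}.
\end{gather*}
By \eqref{eq:div}, the product of the two terms of $A_j$ is $k_j^2\ell^2$ for a constant $k_j\ne0$. So
\begin{equation}\label{eq:factor}
E_j^2=(A_j+2k_j\ell)(A_j-2k_j\ell).
\end{equation}
If $x$ is unramified, the two factors have no common zero for finite $t$. The product $\Pi=E_1E_2E_3$ is $\fS_4$-invariant, so it is a monic sextic in $t$. If $x\ne y$ is unramified, let $\alpha_j\ne0$ be the value of $A_j$ at a point of $x_4$. Then
\begin{equation}\label{eq:sign}
\Pi(0)=\alpha_1\alpha_2\alpha_3 .
\end{equation}

\begin{lem}\label{lem:tetra}
Let $D\to\PP^1$ be a connected orbifold \'etale cover of degree $4$, branched over five points other than $0,\infty$. Let $x,y$ lie over $0,\infty$, and let $(c_{ij})$ be an equivariant system satisfying \eqref{eq:div} and \eqref{eq:infty}. Then the tetrahedron with squared edges $c_{ij}$ has $144\,\mathrm{vol}^2=\gamma t^2$, where
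\begin{equation}\label{eq:gamma}
\gamma=-\sum_{j=1}^3\frac{k_j^2}{\alpha_j}\prod_{j'\ne j}(\alpha_j-\alpha_{j'}).
\end{equation}
Suppose that $\gamma\neq0$ and that the $\alpha_j$ are distinct. Then the product of the squared areas of the faces is $t^4$ times a nonzero polynomial of degree at most $2$. The data come from a surface in $\cN$ if moreover the monodromy group is not $\fV_4$ and
\begin{itemize}
\item[$(*)$] where the local monodromy is a transposition, the two fixed faces have nonzero area.
\end{itemize}
For the transposition $(12)$, condition $(*)$ reads $c_{34}\ne4c_{13},4c_{14}$.
\end{lem}
\begin{proof}
Take three edges $v_1,v_2,v_3$ at one vertex, with $v_1,v_2$ in the face $4$. Let $s$ be a local parameter at a point of $x_4$ or $y_4$, and trivialize $\cO(2)$ there. The products $v_1^2,v_1v_2,v_2^2$ are $O(s^2)$. At $y_4$, also $v_1v_3$ and $v_2v_3$ are $O(s)$, by \eqref{eq:infty}. The Gram determinant $V=36\,\mathrm{vol}^2$ is a section of $\cO(6)$ vanishing twice at $0$ and four times at $\infty$. So $4V=\gamma t^2$ for a constant $\gamma$. We obtain \eqref{eq:gamma} from the coefficient of $t^2$ in the Cayley--Menger formula
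$$4V=\sum_{j=1}^3k_j^2t^2(A_1+A_2+A_3-2A_j)-\sum_{i=1}^4\prod_{j\ne i}c_{ij}.$$

Let $X_i$ be the normals to the faces, taken as cross products of edges, with $\sum X_i=0$. Their products are quadratic in the $c_{ij}$, and $\Res(X_i,X_j)=Vc_{ij}$. Divide the scalar product by $m^2$, where $m$ is the linear form vanishing at $\infty$. Put $q_i=X_i/d_i$, where $\dv d_i=2x_i+y_i$. The estimates above show that the form is regular on the bundle spanned by the $q_i$. It is nondegenerate there, because the Gram determinant of three of the $X_i$ is $V^2/m^6$, a nonzero multiple of $\ell^4m^2$.

Let $P$ be the bundle of isotropic lines, with $\Gamma$ acting by permuting the $X_i$. Let $\cB_i\subset P$ be cut out by $q_i^\perp$, and $\cB=\sum\cB_i$. Then $\dv\Res(q_i,q_j)=2(x_k+x_l)$. At $x_4$ the faces $1,2,3$ have squared areas $-(\alpha_j-\alpha_{j'})^2/16\neq0$. So the $\langle q_i,q_i\rangle$ are not zero, and their divisors have total degree $8-6=2$. This proves the statement on the areas, and condition (ii) of Proposition~\ref{prop:construct}. At $x_4$ the forms $q_1,q_2,q_3$ have simple roots and are distinct members of a pencil with a base point. This gives (iii).

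The $\cB_i$ are disjoint over the branch points. So an involution has no fixed point on a bisection which it moves. An involution acting as $(12)$ is the reflection in the plane spanned by $X_3,X_4$. It fixes a point of $\cB_3$ or $\cB_4$ only if $X_3$ or $X_4$ is isotropic. So $(*)$ gives (i). The last sentence of the lemma is Heron's formula.

Finally, suppose that an invariant partition into two sets of four separates the roots of one $q_i$. Then it does so for all $i$. After a further base change, normalizing degrees as before, $\cB=\cB'+\cB''$ with $\cB'\cB''=4$. But the zeros of the $\langle q_i,q_i\rangle$ contribute $1$ to this number, and the triple points contribute $0$ or $4$. This is a contradiction. So the monodromy is transitive, and invariant partitions correspond to double subcovers of $D$. As the group is not $\fV_4$, (iv) holds.
\end{proof}

The five local monodromies of $D$ are transpositions or double transpositions, with product $1$. The number of transpositions is $0$, $2$ or $4$. If it is $0$, the group is $\fV_4$, and its three involutions occur $3,1,1$ times. If it is $2$, the transpositions agree modulo $\fV_4$, and the group is $\fD_4$. In $\fD_4$ the number of local monodromies exchanging the two blocks is even and positive. So it equals $2$ in this case, and the group is $\fS_4$ when there are four transpositions.

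By Proposition~\ref{prop:open}, a set of data depending on at most one parameter cannot fill a component of $\cN$. We call such a set \emph{negligible}.

\subsection{The Klein group}

\begin{prop}\label{prop:V}
There is no $S\in\cN$ with $\Mon(S)=\fV_4$.
\end{prop}
\begin{proof}
The $A_j$ are monic quadratic polynomials, and $\infty$ is not a branch point. With suitable numbering and some constant $e$,
$$E_1^2=(t-t_4)\prod_{i\le3}(t-t_i),\quad E_2^2=(t-t_5)\prod_{i\le3}(t-t_i),\quad E_3^2=(t-t_4)(t-t_5)(t-e)^2 .$$
By \eqref{eq:factor}, a zero of $\ell$ is not a simple zero of any $E_j^2$. So $x$ is unramified, and the factors of $E_3^2$ in \eqref{eq:factor} are $(t-t_4)(t-t_5)$ and $(t-e)^2$.

If $\ell=1$, the two factors of each $E_j^2$ have the same linear term. As $t_4\neq t_5$, we may assume $t_1+t_2=t_3+t_4$ and $t_1+t_3=t_2+t_5$, and we have $2e=t_4+t_5$. Modulo affine changes of $t$ this is negligible.

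If $\ell=t$, the factors have the same constant term. We may assume
$$(t_1,\dots,t_5)=(1,a,b,a/b,b/a),\qquad e^2=1 .$$
Then $(\alpha_1,\alpha_2,\alpha_3)=(a,b,1)$, and \eqref{eq:sign} gives $e=1$. Up to sign,
$$4k_1=\frac{(b-1)(a-b)}b,\qquad 4k_2=\frac{(a-1)(a-b)}a,\qquad 4k_3=\frac{(a-b)^2}{ab}.$$
Hence
$$\gamma=-\frac{(a-b)^3(a-1)(b-1)}{16a^2b^2}\bigl(a(b-1)-b(a-1)+(a-b)\bigr)=0 .$$
The tetrahedron is flat, which is impossible. So the surfaces with $\Mon(S)=\fV_4$ form a negligible set, and this set is empty by Proposition~\ref{prop:open}.
\end{proof}

\subsection{The dihedral group}

\begin{prop}\label{prop:D}
The surfaces with $\Mon(S)=\fD_4$ form an irreducible rational variety of dimension $2$.
\end{prop}
\begin{proof}
Let the blocks be $\{1,2\}$ and $\{3,4\}$. They are exchanged over two points $a_1,a_2$, and the monodromy is $(12)(34)$ over a point $a_3$. These points are finite, since $y$ is unramified. The function $A_3$ is a monic quadratic polynomial. The functions $A_1,A_2$ are conjugate, and we take $k_1=k_2=k$. By \eqref{eq:infty},
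$$A_1,A_2=U\pm\sqrt Q,$$
where $U$ is a monic quadratic and $\deg Q\le2$. We have $Q\neq0$, since $c_{23}\ne c_{13},c_{24}$ by \eqref{eq:div}. So $Q$ has simple zeros at the finite points with transposition monodromy, and no other zeros.

Suppose that $x$ is ramified. If the two indices meeting at $x$ formed a block, \eqref{eq:div} would give $A_1,A_2=O(\ell)$ and $Q=O(\ell^2)$. So in this case we may assume that $x$ lies over $a_1=0$. In all cases, the factors in \eqref{eq:factor} can have a common zero only over $a_1$.

The polynomial $E_3^2$ has odd order exactly at $a_1,a_2$. Hence
\begin{equation}\label{eq:D1}
\{A_3\pm2k_3\ell\}=\{(t-a_1)(t-a_2),\ (t-e_3)^2\}
\end{equation}
for some $e_3$. On the double cover defined by $\sqrt Q$, the function $E_1^2$ has odd order exactly at one point over $a_1$, one point over $a_2$, and both points over $a_3$. Neither factor $A_1\pm2k\ell$ vanishes at both points over $a_3$, because $Q(a_3)\neq0$. The norms of the two factors are monic quartics. For a suitable sign of $k$ and constants $e_1,e_2$, we conclude that
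\begin{equation}\label{eq:D2}
\begin{aligned}
(U+2k\ell)^2-Q&=(t-a_3)(t-a_1)(t-e_1)^2,\\
(U-2k\ell)^2-Q&=(t-a_3)(t-a_2)(t-e_2)^2 .
\end{aligned}
\end{equation}
Subtracting, and then comparing coefficients of $t^3$ in the sum, we get $U=(t-a_3)(t-u)$ with
\begin{equation}\label{eq:D3}
\begin{gathered}
8k\ell\,(t-u)=(t-a_1)(t-e_1)^2-(t-a_2)(t-e_2)^2,\\
a_3=\tfrac12(a_1+a_2)+e_1+e_2-2u .
\end{gathered}
\end{equation}
So $\ell$ and $(a_1,a_2,e_1,e_2,e_3)$ determine the $A_j$, the $k_j^2$ and the six functions $c_{ij}$. The condition that $\Pi$ be monic fixes their labels up to $\fS_4$, and hence $D,x,y$.

If $\ell=1$, then $a_1+a_2=2e_3$ and $a_1+2e_1=a_2+2e_2$. This is negligible modulo affine changes of $t$. If $\ell=t$, then $a_1a_2=e_3^2$ and $a_1e_1^2=a_2e_2^2$. For ramified $x$ this gives $a_1=e_2=e_3=0$, which is negligible modulo scaling. For unramified $x$ we have $\alpha_1\alpha_2=a_1a_3e_1^2$ and $\alpha_3=a_1a_2$, so \eqref{eq:sign} gives $e_2e_3=a_1e_1$. Therefore
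\begin{equation}\label{eq:famD}
(a_1,a_2,e_1,e_2,e_3)=(\lambda^2,\mu^2,\mu\nu,\lambda\nu,\lambda\mu),\qquad(\lambda:\mu:\nu)\in\PP^2 .
\end{equation}

Conversely, take a general point of \eqref{eq:famD} and define $A_j,k_j$ by \eqref{eq:D1}--\eqref{eq:D3}. The product of the $A_j^2-4k_j^2t^2$ is the square of $\Pi=\prod_j(t-a_j)(t-e_j)$. Label the roots of the polynomials $c^2-A_jc+k_j^2t^2$ so that $E_1E_2E_3=\Pi$. The monodromy then acts through $\fD_4\subset\fS_4$ with the required local types, and \eqref{eq:infty} holds. Equation \eqref{eq:sign} gives \eqref{eq:div}.

The other hypotheses of Lemma~\ref{lem:tetra} are open, and we check them at $(\lambda,\mu,\nu)=(3,-1,2)$. There
\begin{gather*}
(a_1,a_2,a_3)=(9,1,-11),\quad k=1,\quad k_3=4,\quad A_3=t^2-2t+9,\\
U=t^2+t-110,\quad Q=-4(31t^2+68t-3124).
\end{gather*}
The polynomial $Q$ is irreducible over $\QQ$. The $\alpha_j$ are $-110\pm4\sqrt{781}$ and $9$, and $\gamma=-1824$. If $(*)$ failed, $c^2-A_3c+16t^2$ and $c^2-4Uc+16t^2$ would have a common root at a zero of $Q$. But $4U-A_3=3t^2+6t-449$ is prime to $Q$.

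So a dense open subset of $\PP^2$ maps to $\cN$, and its image contains all surfaces of type $\fD_4$ outside a negligible set. By Proposition~\ref{prop:open} these surfaces form an irreducible variety of dimension $2$. It is unirational, hence rational.
\end{proof}

\subsection{The symmetric group}

\begin{prop}\label{prop:S}
The surfaces with $\Mon(S)=\fS_4$ form an irreducible rational variety of dimension $2$.
\end{prop}
\begin{proof}
We pass to pairs of sheets, as in Recillas' construction \cite{Re}. The $c_{ij}$ define one function $c$ on the degree $6$ cover of $\PP^1$ whose sheets are the pairs $\{i,j\}$. All five local monodromies have type $(2,2,1,1)$, so this curve is rational. Choose a coordinate $z$ on it so that taking complements is $z\mapsto-z$. The fixed points both lie over the point with double transposition monodromy, so $t(0)=t(\infty)$.

Write $\bar h(z)=h(-z)$. For $w\in D$, let $h_w$ be the cubic vanishing at the pairs which contain $w$. Then $h_w\bar h_w$ defines a fiber of $t$. As $t(0)=t(\infty)$, the ratio of the constant and leading coefficients of $h_w$ has constant square. Since $D$ is connected, this ratio is independent of $w$. Also $h_y$ and $\bar h_y$ are coprime binary cubics, because $y$ is unramified. Hence
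\begin{equation}\label{eq:ratio}
(h_x/h_y)(0)=(h_x/h_y)(\infty).
\end{equation}

Suppose $x\ne y$. Up to constant factors,
$$t=h_x\bar h_x/(h_y\bar h_y),\qquad c=(h_x/\bar h_y)^2 .$$
After scaling $h_x$, condition \eqref{eq:infty} says that $h_y$ divides $h_x^2-\bar h_y^2$. So $h_x=\pm\bar h_y$ at each root of $h_y$, counted with multiplicity. If the signs agree, then $h_x=\pm\bar h_y+bh_y$, contrary to \eqref{eq:ratio}. So we may assume
$$h_y=(z-1)g(z),\qquad h_x=\bar h_y+(sz+s')g,\qquad h_x(1)=-\bar h_y(1),$$
with $g$ monic. The last equation gives $s+s'=4g(-1)/g(1)$, and \eqref{eq:ratio} gives $s+s'=2$. Thus $g(1)=2g(-1)$. After scaling $h_x$ again,
\begin{equation}\label{eq:famS}
h_y=(z-1)(z^2+az+3a-1),\qquad h_x=z^2+z+b\,h_y .
\end{equation}

Suppose $x=y$ and put $h=h_y$. Then $h$ has simple roots, and $c$ is proportional to $(h/\bar h)^2$. After scaling $t$, condition \eqref{eq:infty} says that the even sextic $th\bar h$ equals $\pm\bar h^2$ at each root of $h$. Up to an affine change of $t$, either $t=h/\bar h+\bar h/h$, or we may write $h=(z-1)g$ and
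$$t=\frac h{\bar h}+\frac{\bar h}h-\frac{8g(-1)}{g(1)(1-z^2)} .$$
The equation $t(0)=t(\infty)$ excludes the first case and gives $g(1)=2g(-1)$ in the second. This is negligible.

Conversely, define $t$ and $c$ from a general member of \eqref{eq:famS}. A general fiber of $t$ has the form $\{\pm z_1,\pm z_2,\pm z_3\}$, with $(z_1z_2z_3)^2$ constant. Four of the triples $(\pm z_1,\pm z_2,\pm z_3)$ have the same product as the roots of $h_y$. These triples define $D$, the roots of $h_x,h_y$ define $x,y$, and \eqref{eq:div}, \eqref{eq:infty} hold.

We check the open conditions at $(a,b)=(1,-1)$. There $h_y=z^3+z-2$ and $-h_x=z^3-z^2-2$. With $v=z^2$,
$$t=\frac{v^3-v^2-4v-4}{v^3+2v^2+v-4}.$$
This cubic map is unramified over $0$ and $\infty$, and its fiber over $1$ is $\{0,\infty,-5/3\}$. Its critical points are the roots of $3v^4+10v^3+7v^2+24v+20$. This quartic is irreducible over $\QQ$, since it has no rational root and has an irreducible cubic factor modulo $5$. So $D$ has four transpositions and one double transposition, and its group is $\fS_4$.

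The $\alpha_j$ are proportional to the numbers $4\xi^4/(\xi+1)^2$ with $h_x(\xi)=0$. These are the three distinct roots of $4\alpha^3-41\alpha^2+160\alpha-256$. The $k_j^2$ are equal, so $\gamma$ is a nonzero multiple of
$$(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)^2-3\alpha_1\alpha_2\alpha_3(\alpha_1+\alpha_2+\alpha_3),$$
which equals $1600-1968\ne0$ for these roots. Finally, the product of the squared areas is $t^4$ times a nonzero polynomial of degree at most $2$ over $\QQ$. The critical values have degree $4$ over $\QQ$, so $(*)$ holds. We conclude as in Proposition~\ref{prop:D}.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

It remains to construct the types $1$ and $\ZZ_2$. We take for $\Delta$ the $\ZZ_2^4$-cover branched over the five points, and we apply Proposition~\ref{prop:construct} through Remark~\ref{rem:glue}. The notation of Section~\ref{sec:four} is no longer in force.

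\begin{prop}\label{prop:one}
There is a surface $S\in\cN$ with $\Mon(S)=1$.
\end{prop}
\begin{proof}
Let $Q=1-6w+6w^2+4w^3+6w^4$, a Taylor polynomial of $(1-4w)^{3/2}$, and let $g=9w^3+12w^2+22w-6$. Put
$$\tau=1-\frac{Q^2}{(1-4w)^3}=-\frac{4w^5g}{(1-4w)^3}.$$
By the Riemann--Hurwitz formula, $\tau$ is branched only over $0,1,\infty$, with cycle types $(5,1,1,1)$, $(2,2,2,2)$ and $(5,3)$. Its monodromy group contains a $5$-cycle, so it is primitive. It contains a $3$-cycle and only even permutations, so it is the alternating group. This group is simple, and is unchanged by the base change $\tau=t^5$.

Choose $n(w)$ of degree at most $3$ so that
$$\xi=\frac{(1-4w)\,n(w)}{w^3g(w)}$$
equals $1$ at the roots of $Q$. The function $\xi$ is nonconstant of degree less than $8$. By primitivity its conjugates $\xi_1,\dots,\xi_8$ over $\CC(\tau)$ are distinct. We bound from below the orders of the rational function $\prod_{i\ne j}(\xi_i-\xi_j)$ of $\tau$.
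\begin{itemize}
\item At $\tau=1$ all $\xi_i-1$ are $O((\tau-1)^{1/2})$. The order is at least $28$.
\item At $\tau=0$ three $\xi_i$ are $O(\tau^{-1})$ and five are $O(\tau^{-3/5})$. The order is at least $-36-12=-48$.
\item At $\tau=\infty$ three $\xi_i$ are $O(\tau^{-1/3})$ and five are $O(\tau^{-2/5})$. The order is at least $12+8=20$.
\item Elsewhere the order is at least $0$.
\end{itemize}
The bounds add up to $0$. So every difference $\xi_i-\xi_j$ has exactly the order used in them.

Let the $t_i$ be the fifth roots of unity. Over them the eight points have distinct limits in the coordinate $(\xi-1)/\sqrt{\tau-1}$, and the local monodromy permutes them freely. At $t=0$ use the coordinate $1/(t^3\xi)$. Three of the points are sections through $0$ with pairwise contact $2$, and the other five have distinct nonzero limits. At $t=\infty$ use $1/(t^2\xi)$. Only three points come together, with differences of order $t^{-1/3}$, and they contribute $2$ to the discriminant. So the discriminant has degree $14$, and Proposition~\ref{prop:construct} applies. The monodromy of $R\to\PP^1$ is primitive, so $D=\PP^1$.
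\end{proof}

\begin{prop}\label{prop:two}
There is a surface $S\in\cN$ with $\Mon(S)=\ZZ_2$.
\end{prop}
\begin{proof}
We construct two orthogonal $3\times3$ matrices $\sA,\sB$ of algebraic functions such that $(\sA_{ij}^2-\sB_{ij}^2)$ has rank one. Lemma~\ref{lem:cauchy} turns them into eight points on a line.

\medskip\noindent\emph{Step 1: the curves.}
Let $C$ be the elliptic curve $Y^2=r(27r^3-63r^2+49r-9)$, with origin at $r=0$. Let $\pm a$ be its points at infinity. Let $\pi\colon X\to C$ be the smooth triple cover defined by
$$p^3-p^2+(3r-2)p-r=0 .$$
The discriminant of this cubic is $-4Y^2/r$. So $\pi$ is branched only over $\pm a$, with fibers $2Q_\pm+Q'_\pm$, where $p=\infty$ and $p=\frac13$. Thus $X$ has genus $2$, $p$ is its hyperelliptic map, and $K_X\equiv Q_++Q_-\equiv Q'_++Q'_-$.

The fiber over $0$ consists of three Weierstrass points $w_1,w_2,w_3$, with $p=2,-1,0$. Let $b=(-3,66)\in C$. The fiber over $b$ consists of points $w_1',w_2',w_3'$ where $p$ takes the values
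$$(p_1,p_2,p_3)=(-3,\ 2-\sqrt3,\ 2+\sqrt3).$$
Put $\bar u=b-u$. Our base $\PP^1$ is the quotient of $C$ by $u\mapsto\bar u$. The points $t_1,\dots,t_4$ are the branch points of $C\to\PP^1$, and $t_5$ is the image of $0$.

\medskip\noindent\emph{Step 2: a frame.}
View the theta characteristic $\vartheta=\cO_X(w_3)$ as a sheaf of rational multiples of $e_0=\sqrt p$. The trace form makes $\pi_*\vartheta$ an orthogonal bundle, in which $e_0$ is a unit vector. Its determinant is trivial, since the norm of $p$ times the discriminant is the square $-4Y^2$. So $e_0^\perp=L\oplus L^{-1}$, with isotropic summands. The inclusions of $L^{\pm1}$ are nonzero sections $e_\pm$ of $\vartheta\otimes\pi^*L^{\mp1}$, and hence $\deg L=0$. On an unramified fiber $\{P_1,P_2,P_3\}$ we have
\begin{equation}\label{eq:frame}
e_0(P_i)e_0(P_j)+e_+(P_i)e_-(P_j)+e_-(P_i)e_+(P_j)=\delta_{ij}.
\end{equation}
In particular the single zero $P_+$ of $e_+$ has $p=1$. So $u_+=\pi(P_+)$ is one of the points $(1,\pm2)$.

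No two of the points $0,u_+,a,-a$, equal or not, have sum $b$. Indeed $r(b)=-3$, whereas $r(u_+)=1$ and $r(2u_+)=\frac13$. Moreover $b$ and $u_+$ are rational, $a$ is conjugate to $-a$ over $\QQ$, and $2b\neq0$.

Let $Z\subset\mathrm{Sym}^2X$ be the curve of divisors $P+P'$ with $\pi(P)+\pi(P')=b$. It is a fiber of $\Pic^2X\to C$ not containing $K_X$, hence a smooth elliptic curve. For a divisor $\mathfrak d$ on $X$, let $\mathfrak d^*$ be the divisor of degree $3\deg\mathfrak d$ cut on $Z$ by $\mathfrak d+X$. The norm of $L$ to $\PP^1$ is trivial. So the products
$$A_\mu(P+P')=e_\mu(P)e_\mu(P'),\qquad\mu\in\{0,+,-\},$$
are sections of one line bundle of degree $3$ on $Z$.

\medskip\noindent\emph{Step 3: the matrix $\sA$.}
Trivialize $L$ at $0$ so that $e_+(w_3)=-e_-(w_3)$. By \eqref{eq:frame}, $e_+/e_0=e_-/e_0$ at $w_1$ and $w_2$, with values $\theta$ and $2\theta$, where $\theta^2=-\frac14$. Use the affine coordinates $\zeta=(A_+,A_-)/(\theta A_0)$ and the scalar product $\zeta\cdot\zeta'=\zeta_+\zeta_-'+\zeta_-\zeta_+'$. Let $z_j$ be the image of $w_1+w_j'$. Then
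$$z_i\cdot z_j=\delta_{ij}/p_j-1 .$$
The image of $w_2+w_j'$ is $2z_j$, and that of $w_3+w_j'$ is the point at infinity orthogonal to $z_j$. These points are not collinear, so the $A_\mu$ embed $Z$ as a plane cubic.

Put $v_j=-1-z_j\cdot\zeta$. Then $\sum p_jv_j=-1$ and $\zeta\cdot\zeta=\sum p_j(v_j+1)^2$. A cubic through the $z_j$ and the three points at infinity is a combination of $v_1v_2v_3$ and the $v_iv_j$ with $i\neq j$. At $2z_j$ we have $v_j=1-2/p_j$, and the other two $v_i$ equal $1$. These conditions determine the equation of $Z$:
$$3v_1v_2v_3-5v_2v_3-\sqrt3\,v_1v_3+\sqrt3\,v_1v_2=0 .$$
On the line
$$v_1=\tfrac53s,\qquad v_2=\tfrac12\bigl(1+s+\sqrt3(1-s)\bigr),\qquad v_3=\tfrac12\bigl(1+s-\sqrt3(1-s)\bigr)$$
the left side equals $\frac52(1-s)^3$. So this line is a flex tangent at $2z_1$. It meets the line $v_1=0$ at a point $\zeta\ne0$ with $\zeta\cdot\zeta=0$. Exchanging $e_+$ and $e_-$ if necessary, we may assume $A_+=0$ there.

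Write $\ell_1=A_0(1+z_1\cdot\zeta)$, and let $\ell_2=A_0(1+n\cdot\zeta)$ define the flex tangent. Then $\ell_2-\ell_1=2\lambda A_+$ with $\lambda\ne0$. So $n-z_1$ is isotropic, and $n\cdot z_1=-\frac12$. Hence $\frac12(n+z_1)$ has square $-\frac12=2\theta^2$, which means that
$$A=\tfrac12(\ell_1+\ell_2)=A_0+\rho A_++\rho^{-1}A_-$$
for a constant $\rho$. Let $P_i$ and $P_j'$ be the points over a variable $u$ and over $\bar u$. By \eqref{eq:frame}, the matrix $\sA_{ij}=A(P_i+P_j')$ is orthogonal.

\medskip\noindent\emph{Step 4: the matrix $\sB$.}
The product $H=\ell_1\ell_2=A^2-\lambda^2A_+^2$ is a rational function on $Z$, with divisor
$$[w_1+w_2']+[w_1+w_3']+[w_3+w_1']+3[w_2+w_1']-(Q_++Q_-)^* .$$
Put $\mathfrak b=w_2+w_3+w_2'+w_3'$. Choose a rational function $h$ on $X$ whose divisor is $\mathfrak b+Q_++Q_-$ modulo $2$. Then $H/(h(P)h(P'))$ has even divisor on $Z$. The map $\Pic^0X\to\Pic^0Z$, $\mathfrak d\mapsto\mathfrak d^*$, is dual to an inclusion, so it is onto on $2$-torsion points. We can therefore choose $h$ so that $H=h(P)h(P')\psi^2$ with $\psi\in\CC(Z)$. Put
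$$\sB_{ij}=\sqrt{h(P_i)}\,\sqrt{h(P_j')}\;\psi(P_i+P_j').$$
Then
\begin{equation}\label{eq:rankone}
\sA_{ij}^2-\sB_{ij}^2=x_iy_j,\qquad x_i=\lambda^2e_+(P_i)^2,\quad y_j=e_+(P_j')^2 .
\end{equation}
Since $\sum y_j=0$, the rows of $\sB$ are unit vectors.

We claim that they are orthogonal. The square of $\sum_j\sB_{2j}\sB_{3j}$ is a rational function of $P_1\in X$. Where $\bar u=\pm a$, the sum is single valued and has order at least $-\frac12$, so it is regular. Hence the square has at most simple poles, at $Q_\pm$ and $Q_\pm'$. It vanishes on $\mathfrak b$, because every term of the sum does. If it were not zero, we would have $\mathfrak b\equiv2K_X$. But a bicanonical divisor is a sum of two fibers of $p$, and $\mathfrak b$ contains the Weierstrass point $w_2$ only once. This proves the claim.

\medskip\noindent\emph{Step 5: the eight points.}
Change signs so that $\det\sA=\det\sB=1$. Let $\pm O\in\mathrm{SO}_4$ correspond to $(\sA,\sB)$, as in Section~\ref{sec:lemmas}. The monodromy over $\PP^1$ permutes the $P_i,P_j'$ and changes signs of $\sqrt p$ and $\sqrt h$. It therefore acts on $O$ by signed permutations of the rows and of the columns, and by transposition. This defines a permutation action on the eight rows and columns. Its nontrivial local monodromies are as follows.
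\begin{itemize}
\item At $t_1,\dots,t_4$ it is an involution exchanging rows and columns.
\item At $t_5$ the matrix $\sA$ is unchanged, and two rows and two columns of $\sB$ change sign. This gives double transpositions of the rows and of the columns of $O$.
\item At $u=\pm a$ the rows undergo an odd permutation, and the columns are fixed.
\end{itemize}
So the monodromy group over $C$ maps onto the symmetric group of the rows. By the last item it contains $\fS_4\times1$. The full group is thus $\fS_4\wr\ZZ_2$. In particular, the entries in a column of $O$ are conjugate up to sign, so none is zero. By \eqref{eq:rankone} and Lemma~\ref{lem:cauchy} we get eight distinct points on a line. This configuration is canonical, so it descends to $\CC(\PP^1)$ with the monodromy just described.

Fix a point of $\PP^1$. By Step 2 we can choose $u$ above it with $\bar u\notin\{u_+,\pm a\}$. Then the $y_j$ are units, and there are three cases.
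\begin{itemize}
\item If $u\notin\{u_+,\pm a\}$, then $\sA,\sB$ are bounded and the $x_i$ are units. So all $\sA_{ij}\pm\sB_{ij}$ are units.
\item If $u=\pm a$, let $P_1$ tend to $Q_\pm'$. The $x_i$ have orders $0,-\frac12,-\frac12$, and the rows of $\sA,\sB$ have orders at least $0,-\frac14,-\frac14$. By \eqref{eq:rankone}, the $\sA_{ij}\pm\sB_{ij}$ have exactly these orders.
\item If $u=u_+$, let $P_1$ tend to $P_+$. The $x_i$ have orders $2,0,0$, and the $\sB_{1j}$ are units, since $H$ vanishes only over $t_5$. So the two functions $\sA_{1j}\pm\sB_{1j}$ have orders $0$ and $2$ in some order, and the other $\sA_{ij}\pm\sB_{ij}$ are units.
\end{itemize}
These are the three cases of Lemma~\ref{lem:limits}. The eight points therefore stay distinct, except for two simple branch points and one point as in Proposition~\ref{prop:construct}~(iii). None of these lies over the $t_i$. The discriminant has degree $14$, and the local monodromies at the $t_i$ act freely. Proposition~\ref{prop:construct} gives $S\in\cN$. The only cover strictly between $R$ and $\PP^1$ is $C$, so $D=C$.
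\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The list of types follows from Lemma~\ref{lem:degree}, the discussion after Lemma~\ref{lem:tetra}, and Proposition~\ref{prop:V}. Part (b) is Proposition~\ref{prop:open}. Part (c) follows from (b) and Propositions~\ref{prop:D} and~\ref{prop:S}. Together with Propositions~\ref{prop:one} and~\ref{prop:two}, these give (a).
\end{proof}

\section{Lemmas on orthogonal matrices}\label{sec:lemmas}

Let $\mathbb K$ be an algebraically closed field containing $\CC$, and let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\mathbb K^4$. A matrix $O\in\mathrm{SO}_4(\mathbb K)$ acts on the two halves of $\bigwedge^2\mathbb K^4$, with bases
$$\epsilon_1\wedge\epsilon_2\pm\epsilon_3\wedge\epsilon_4,\quad \epsilon_1\wedge\epsilon_3\pm\epsilon_4\wedge\epsilon_2,\quad\epsilon_1\wedge\epsilon_4\pm\epsilon_2\wedge\epsilon_3,$$
by matrices $\sA$ and $\sB$. This identifies $\mathrm{SO}_4/\{\pm1\}$ with $\mathrm{SO}_3\times\mathrm{SO}_3$. Signed permutation matrices correspond to pairs of signed permutation matrices with the same underlying element of $\fS_3=\fS_4/\fV_4$.

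Let $M(I;J)$ be the $2\times2$ minors of $O$. For $I=\{1,i+1\}$ and $J=\{1,j+1\}$, with complements ordered as in the bases above,
$$M(I;J)=M(I^c;J^c)=\tfrac12(\sA_{ij}+\sB_{ij}),\qquad M(I;J^c)=M(I^c;J)=\tfrac12(\sA_{ij}-\sB_{ij}).$$
Orthogonal matrices whose entrywise inverse has rank two are studied by Landsberg \cite{La}. The hypothesis of the next lemma is modeled on the Schottky--Jung relations, and \eqref{eq:thomae} on Thomae's formula.

\begin{lem}\label{lem:cauchy}
Assume that $O$ has no zero entry and that $\sA_{ij}^2-\sB_{ij}^2=x_iy_j\ne0$ for all $i,j$. Then $O_{ij}=u_iv_j/(\xi_i-\eta_j)$, where $\xi_1,\dots,\xi_4,\eta_1,\dots,\eta_4$ are distinct points of a line. They are unique up to $\mathrm{PGL}_2$, and are not affected by sign changes of rows or columns. A cross-ratio of the $\eta_j$ is $-y_1/y_2$, and
\begin{equation}\label{eq:thomae}
M(I;J)^2=\pm\frac{\prod_{i\in I,\,j\notin J}(\xi_i-\eta_j)\prod_{i\notin I,\,j\in J}(\xi_i-\eta_j)}{\prod_{i\in I,\,k\notin I}(\xi_i-\xi_k)\prod_{j\in J,\,l\notin J}(\eta_j-\eta_l)} .
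\end{equation}
\end{lem}
\begin{proof}
For each pair of rows $I=\{i,k\}$, the three products $M(I;J)M(I;J^c)$ are proportional to $y_1,y_2,y_3$. So the four ratios $O_{ij}/O_{kj}$ are distinct, and their cross-ratio is $-y_1/y_2$ for every $I$.

Put $s_j=O_{1j}/O_{3j}$. There are M\"obius transformations $g,g'$ with $O_{2j}/O_{3j}=g(s_j)$ and $O_{1j}/O_{2j}=g'(s_j)$. The equation $s=g(s)g'(s)$ has degree at most $3$ and four solutions, so it is an identity. Hence $g$ fixes $0$ or $\infty$. If it fixed $\infty$, the first three rows of $O$ would be dependent. So it fixes $0$, and the first three rows of $(1/O_{ij})$ are dependent. The same holds for any three rows.

Thus $(1/O_{ij})$ has rank $2$, with nonzero entries and nonzero $2\times2$ minors. Its rows and the kernels of the four coordinate functions are eight distinct lines in its row space. These are the points $\xi_i,\eta_j$. Formula \eqref{eq:thomae} follows by applying Cauchy's determinant formula to $M(I;J)M(I^c;J^c)/\det O$.
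\end{proof}

\begin{lem}\label{lem:limits}
In Lemma~\ref{lem:cauchy}, let $\mathbb K$ be the field of Puiseux series. Assume that the configuration and each $\eta_j$ are defined over $\CC((s))$, and that $\val y_j=0$ for all $j$. Choose a coordinate over $\CC((s))$ in which the $\eta_j$ have distinct limits and all eight limits are finite.
\begin{enumerate}[\upshape (a)]
\item If all $\sA_{ij}\pm\sB_{ij}$ are units, the eight limits are distinct.
\item If $\val(\sA_{ij}\pm\sB_{ij})$ is $0$ for $i=1$ and $-\frac14$ for $i=2,3$, then only two points come together, and their difference has valuation $\frac12$.
\item If $\sA_{ij}\pm\sB_{ij}$ are units for $i=2,3$ and $\{\val(\sA_{1j}\pm\sB_{1j})\}=\{0,2\}$ for each $j$, then only three points come together. They are power series with pairwise contact $2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu_i$ be the vector $(\val(\xi_i-\eta_j))_j$. It has at most one nonzero entry. Write $|\nu_i|$ for the sum of its entries, $\nu_i(J)$ for their sum over $J$, and $\nu_I=\sum_{i\in I}\nu_i$. Put $d_{ik}=\val(\xi_i-\xi_k)$ and $d(I)=\sum_{i\in I,\,k\notin I}d_{ik}$. By \eqref{eq:thomae},
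$$2\val M(I;J)=\nu_I(J^c)+\nu_{I^c}(J)-d(I).$$
If the left side is independent of $J$, all entries of $\nu_I-\nu_{I^c}$ are equal. In all three cases this applies to $I=\{1,3\}$ and $I=\{1,4\}$. It gives $\nu_1=\nu_2$ and $\nu_3=\nu_4$.

In (a) and (b) it also applies to $I=\{1,2\}$, so all $\nu_i$ are equal. Then $2|\nu_1|=d(\{1,2\})\ge4|\nu_1|$. Hence $\nu_i=0$ and $d_{13}=d_{14}=d_{23}=d_{24}=0$. Taking $I=\{1,3\}$, we get $d_{12}+d_{34}=0$ in (a) and $d_{12}+d_{34}=\frac12$ in (b). At most two points have the same limit, so $d_{12},d_{34}\in\frac12\ZZ$. This proves (a) and (b).

In (c), the sets $I=\{1,3\}$ and $\{1,4\}$ give $d(I)=|\nu_1|+|\nu_3|$. As $d_{12}\ge|\nu_1|$ and $d_{34}\ge|\nu_3|$, these are equalities, and the other $d_{ik}$ vanish. So $\nu_1$ and $\nu_3$ have disjoint supports. Then $\val M(\{1,2\};J)=\nu_1(J^c)+\nu_3(J)$ takes the values $0$, $|\nu_1|$, $|\nu_3|$ and $|\nu_1|+|\nu_3|$. Hence $\{|\nu_1|,|\nu_3|\}=\{0,2\}$. So two of the $\xi_i$ and one $\eta_j$ have pairwise differences of valuation $2$, and no other points come together. The coefficients of $s^2$ in the two differences $\xi_i-\eta_j$ are distinct. So these $\xi_i$ are fixed by the Galois group of $\CC((s))$.
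\end{proof}

\end{document}
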